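# A short proof of the Tsang–Zeng bound for dilatations of pseudo-Anosov braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsang and Zeng proved that a pseudo-Anosov braid with $n$ strands has dilatation at least $\min\{14.5^{1/n},\delta_n\}$, where $\delta_n$ is the dilatation of the examples of Hironaka–Kin and Venzke. Their proof is a long computer-assisted case analysis. We give a short proof by hand, which also replaces $14.5$ by $16$. This determines the minimum dilatation in the open cases $n=12,18,22,26$.

## 1. Introduction

A *pseudo-Anosov braid with $n\ge 3$ strands* is an orientation-preserving pseudo-Anosov map of the $(n+1)$-punctured sphere that fixes a distinguished puncture. Put $d_n=1,2,4$ according as $n$ is odd, $n\equiv0 \pmod 4$, or $n\equiv 2\pmod 4$. Let $\delta_n$ be the largest real root of
$$X^n-2X^{(n+d_n)/2}-2X^{(n-d_n)/2}+1 .$$

**Known results.** Braids with $n$ strands and dilatation $\delta_n$ were constructed by Hironaka and Kin [HK] for odd $n$ and by Venzke [V] for even $n$; see also [KT]. The minimum dilatation is classical for $n=3$, and was found for $4\le n\le 8$ in [KLS], [HS] and [LT].

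Tsang and Zeng [TZ, Theorem 1.1] proved the bound $\lambda\ge\min\{14.5^{1/n},\delta_n\}$. This left open only $n=10,12,14,18,22,26$. Their proof, the only one I know of, uses floral train tracks, folding decompositions, reciprocity and McMullen's clique polynomials [M]. It has six cases with many subcases, most of which are checked by computer.

**New results.**

**Theorem 1.** *A pseudo-Anosov braid with $n$ strands has dilatation $\lambda\ge\min\{16^{1/n},\delta_n\}$. So does an orientation-preserving pseudo-Anosov map of the $n$-punctured sphere.*

**Corollary.** *For $n\ge5$ with $n\ne 6,10,14$, the minimum dilatation of a pseudo-Anosov braid with $n$ strands is $\delta_n$.*

Thus only $n=10$ and $n=14$ remain open. Both statements follow from the next theorem, in which the punctures are filled in and a regular point counts as two-pronged.

**Theorem 2.** *Let $f$ be an orientation-preserving pseudo-Anosov map of a punctured sphere, with dilatation $\lambda$. Let $b\ne c$ be fixed points of $f$ in $S^2$, and let $m$ be the number of one-pronged points other than $b,c$. If $\lambda^m<16$, then the numbers $p,q$ of prongs at $b,c$ are coprime, $p+q=m$, and*
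$$\lambda^m-2\lambda^p-2\lambda^q+1\ge0 .$$

We model $f$ by a tree map (§2). Two new ingredients replace the case analysis of [TZ]. One is a symmetry of the construction that exchanges $b$ and $c$. The other is a length estimate showing that the prongs at a fixed point have long period (§3). With these we show that the tree is a star (§§4–5), where the theorem is a short count.

The tree is a variant of the train tracks of [HT] and [TZ]. From [TZ] I also take the ideas of using the cycles of two fixed points, of paired transitions, and of the cycles in Lemma 4 (compare their petal curves). Counting first returns is standard [BGMY], and §3 was suggested by the turnstiles of [MMP]. No result of these papers is used in the proofs of Theorems 1 and 2.

## 2. The tree map

Let $f,b,c,m$ be as in Theorem 2, with no assumption on $\lambda$ for now. Put $t=1/\lambda$. Call the invariant foliations *horizontal* and *vertical*, so that $f$ multiplies horizontal lengths by $\lambda$ and vertical lengths by $t$. We use two standard facts [FLP]: every infinite half-leaf is dense, and no leaf segment has two periodic endpoints.

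A point other than $b,c$ is a *pole* if it has one prong, and a *zero* if it has at least three. Let $P,Q$ be the numbers of prongs at $b,c$. Let $p\mid P$ and $q\mid Q$ be the orders of the rotations that $f$ induces on these prongs. We will eventually show that $p=P$ and $q=Q$. Put $r=\sum_v(k_v-2)$, where $v$ runs over the zeros and $k_v$ is the number of prongs at $v$.

### 2.1. Two stars

Let $\sigma_0$ be the union of the vertical segments of length $1$ issuing from $c$. Extend each horizontal prong of $b$ until it first meets $\sigma_0$. Call the resulting star $U$, and let $U^\circ$ be $U$ without its tips. Then extend each vertical prong of $c$ until it first meets $U^\circ$. This gives a star $\sigma$, and we define $\sigma^\circ$ likewise.

By construction, $U^\circ\cap\sigma^\circ=\emptyset$, the tips of $U$ lie in $\sigma^\circ$, and the tips of $\sigma$ lie in $U^\circ$. From $f(\sigma_0)\subset\sigma_0$ we get $f(U)\supset U$, and then $f(\sigma)\subset\sigma$.

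**Duality.** These are the only properties of $U$ and $\sigma$ that we use. They are preserved when $(f,b,c,U,\sigma)$ is replaced by $(f^{-1},c,b,\sigma,U)$. This exchanges $p$ and $q$, and leaves $\lambda,m,r$ and the graph $U\cup\sigma$ unchanged.

**Lemma 3.** *The graph $U\cup\sigma$ has $P+Q$ faces. Each is a bigon with one horizontal and one vertical side.*

*Proof.* The graph is connected, with $2+P+Q$ vertices and $2(P+Q)$ edges. So it has $P+Q$ faces, all discs. Each tip gives two right-angled corners, making $2(P+Q)$ in all. The boundary of a face cannot stay in one star, since it would have to turn around a tip. So every face has at least two corners, and hence exactly two. ∎

A *$b$-face* is a face whose boundary passes through $b$, and a *$c$-face* is defined likewise. A side passes through the centre of its star at most once. So there are $P$ $b$-faces and $Q$ $c$-faces. A face may be of both kinds, or of neither.

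### 2.2. The tree

Extend the vertical prongs of all poles and zeros until they first meet $U$. Together with $U\cup\sigma$, they cut $S^2$ into rectangles. This is the usual decomposition by first return of the vertical foliation to $U$. Collapse to a point each vertical segment crossing a rectangle, and each vertical star, including $\sigma$. We obtain a metric graph $T$, with one edge for each rectangle, and a projection $\pi:S^2\setminus U^\circ\to T$.

The fibre over an interior point of an edge is an arc with both ends on $U$, so it separates $S^2\setminus U^\circ$. Thus $T$ is a tree. Its vertices are the root $c$, the poles, and the zeros. The poles are the *leaves* of $T$, and a zero $v$ has valence $k_v$.

Each face projects to one branch of $T$ at $c$, called its *limb*. The edge of a limb at $c$ is its *trunk*. A limb is a single edge exactly when its face contains no zero. Counting leaves gives
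$$m=P+Q+r. \tag{1}$$
An edge is a *leaf edge* if it ends at a leaf, and is *internal* otherwise. There are as many internal edges as zeros, hence at most $r$.

Since $f(U)\supset U$, the map $f$ sends fibres of $\pi$ into fibres, and induces $g:T\to T$. The map $g$ fixes $c$, permutes the leaves and permutes the zeros. It stretches each edge $e$ by the factor $\lambda$ onto an edge path $g(e)$. It also permutes the half-edges at zeros, since these correspond to horizontal prongs.

### 2.3. Traces

Take an infinite horizontal ray from $b$, push it infinitesimally to its left or right, and project it to $T$. We call the resulting unit-speed path $w:[0,\infty)\to T$ a *left* or *right trace*. Let $R(w)$ be the length of the corresponding prong of $U$. The map $f$ permutes the left traces, and also the right traces, in orbits of length $p$. We have
$$g(w(s))=(fw)(\lambda s),\qquad R(fw)\le\lambda R(w),\qquad w(R(w))=c .$$

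For $0<s<R(w)$, the point $w(s)$ is a vertex exactly when a vertical prong of that vertex lands on $U$ at that place and on that side. So, at such times, the traces together visit each leaf once and visit $c$ exactly $Q$ times.

Each of the $P$ sectors between consecutive horizontal prongs at $b$ determines a point of $T$, called a *$b$-point*. It is interior to an edge in the limb of the corresponding $b$-face. Two traces leave it in opposite directions. Up to the times $R(w)$, these two traces together run along the horizontal sides of certain faces. Thus they go around the limbs of these faces, turning back only at leaves. Different sectors use different faces.

### 2.4. The Markov graph

Form a directed graph whose nodes are the edges of $T$, with one *arrow* $e\to e'$ for each passage of $g(e)$ through $e'$. The number of such arrows is the *multiplicity* of the step $e\to e'$. A walk of length $k$ has *weight* $t^k$.

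A walk of length $k$ from $e$ to $e'$ determines a subinterval of $e$, of length $t^k|e'|$, that $g^k$ maps onto $e'$. For a closed walk, this interval contains a unique fixed point of $g^k$, which we call the fixed point of the walk.

A *cycle* is a closed walk with no repeated node. A *loop at $e$* is a closed walk that returns to $e$ only at its end. Distinct loops at $e$ give intervals with disjoint interiors. Hence
$$\text{the loops at any edge have total weight at most }1. \tag{2}$$

**Pole cycles and twins.** The image of the leaf edge at a pole $a$ ends by running out along the leaf edge at $f(a)$. We call this passage a *pole arrow*. The pole arrows form the *pole cycles*, which have total length $m$ and whose fixed points are leaves.

All other arrows into a leaf edge come in pairs, out to the leaf and straight back. A closed walk that meets a leaf edge, and does not consist of pole arrows, contains such a *paired* arrow. Replacing that arrow by its partner gives a *twin* of the walk. The twin runs through the same edges, and its return map has the opposite orientation.

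**The cycles $\beta$ and $\gamma$.** Each orbit of $b$-points gives a *$\beta$-cycle*, of length $p$, whose fixed points are these $b$-points. Each orbit of horizontal prongs at $c$ gives a *$\gamma$-cycle*, of length $q$, with fixed point $c$. It consists of trunks of $c$-faces, and each of its arrows is the first passage of $g(e)$, read from $c$.

Cycles of both kinds meet each limb at most once and preserve orientation. Comparing fixed points shows that they differ from one another and from the pole cycles.

**Lemma 4.** *The internal edges can be partitioned into cycles all of whose steps have odd multiplicity.*

*Proof.* The internal edges form a subtree $T_0$ whose vertices are $c$ and the zeros. For an internal edge $e$, the path $g(e)$ equals, mod $2$, the arc of $T_0$ joining the images of the ends of $e$. The boundary map identifies $C_1(T_0;\mathbb F_2)$ with the space of even sets of vertices, on which $g$ acts bijectively. So the matrix of multiplicities between internal edges has odd determinant. An odd term of this determinant gives the partition. ∎

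Fix such a partition, and call its members *$\zeta$-cycles*. Their total length is at most $r$.

## 3. The prongs have long period

**Lemma 5.** *Let $w_j$, $j\in\mathbb Z/p$, be an orbit of traces, with $w_{j+1}=fw_j$ and $R_j=R(w_j)$. Let $X$ be a $g$-invariant set of vertices. Suppose the $w_j$ make $k$ visits to $X$ in total at times $0<s<R_j$. Let $\tau_j$ be the time of the first such visit by $w_j$, or $R_j$ if there is none. Then*
$$\sum_j\tau_j\ge t^k\sum_jR_j .$$

*Proof.* List the $k$ visit times and the $p$ numbers $R_j$ as $s_1\le\dots\le s_{k+p}$. We claim that for every non-maximal entry $s$ there is an entry in $(s,\lambda s]$.

If some $R_j\le s$, then going around the orbit we find $j$ with $R_j\le s<R_{j+1}\le\lambda s$. Otherwise $s$ is a visit time of some $w_j$. Then $w_{j+1}(\lambda s)\in X$, and $\min(\lambda s,R_{j+1})$ is the required entry.

Thus $s_{i+1}\le\lambda s_i$ for all $i$. The $\tau_j$ occupy $p$ different places in the list, so
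$$\sum\tau_j\ \ge\ s_1+\dots+s_p\ \ge\ t^k(s_{k+1}+\dots+s_{k+p})\ \ge\ t^k\sum R_j .\qquad∎$$

**Proposition 6.** *Both $\lambda^p$ and $\lambda^q$ are at least $1+4\lambda^{-m/2}$.*

*Proof.* By duality it suffices to treat $p$. Let $L$ be the total length of $U$. If a trace $w$ visits a leaf before time $R(w)$, call the first one its *first leaf*. Let $T'$ be the subtree spanned by $c$ and all first leaves. We bound its length $|T'|$ from below and from above.

Stop each trace at its first leaf, or at time $R(w)$ if it has none. By §2.3, the two stopped traces at a $b$-point form an embedded arc, and the arcs of different $b$-points share no edge. These arcs end at first leaves or at $c$, so they lie in $T'$. Suppose the left and right traces visit $m_1$ and $m_2$ leaves before the times $R(w)$, so that $m_1+m_2=m$. Lemma 5, applied to each orbit with $X$ the set of leaves, gives
$$|T'|\ge(t^{m_1}+t^{m_2})L\ge 2t^{m/2}L .$$

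Now let $a=w(s)$ be the first leaf of $w$. The vertical prong of the pole $f^{-p}(a)$ meets the ray of $w$ at parameter $t^ps$, on the side of $w$. This is not its first meeting with $U$, because $w(t^ps)$ is not a leaf. Applying $f^p$, we see that the vertical prong of $a$ meets $f^p(U)\setminus U$ before it meets $U$.

So the projection of $f^p(U)\setminus U$ contains every first leaf. This projection consists of $P$ closed paths based at $c$, of total length $(\lambda^p-1)L$. Together they must cross every edge of $T'$ at least twice. Hence
$$(\lambda^p-1)L\ge2|T'|\ge4t^{m/2}L.\qquad∎$$

## 4. There are few zeros

From now on assume $\lambda^m<16$, and put
$$x=t^p,\qquad y=t^q,\qquad z=t^r .$$
By (1) and Proposition 6,
$$xyz>\tfrac1{16}\quad\text{and}\quad x,y<\tfrac12,\qquad\text{hence}\qquad xz,\ yz>\tfrac18\quad\text{and}\quad z>\tfrac14 . \tag{3}$$

**Lemma 7.** *If a $\beta$-cycle or $\gamma$-cycle contains an internal edge, then all its steps have multiplicity one and all its edges are internal.*

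*Proof.* Let the cycle have length $\ell\in\{p,q\}$ and contain the internal edge $e$. Suppose some step has multiplicity at least $2$. This gives two loops at $e$ of length $\ell$. The $\zeta$-cycle through $e$ supplies a third loop, of length at most $r$. This is so even if it has the same sequence of edges as the given cycle, since the multiplicity is then odd and so at least $3$. By (3),
$$2t^\ell+z\ge2\sqrt{2t^\ell z}>1,$$
which contradicts (2). The last assertion follows because a step from an internal edge to a leaf edge has even multiplicity. ∎

In particular, the faces of a $\gamma$-cycle either all contain zeros or all contain none. By duality, the same holds for the faces of a $\beta$-cycle.

**Proposition 8.** *We have $r<\min(p,q)$.*

*Proof.* Suppose not. Then $z<\frac12$, so $xy>\frac18$ and $x>\frac14$. Also $P=p$ and $Q=q$, since otherwise (1) gives $m\ge4\min(p,q)$ and $\lambda^m>16$. So there is one $\beta$-cycle $\beta$ and one $\gamma$-cycle $\gamma$.

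**Step 1: every $b$-face and every $c$-face contains a zero.**

By duality it suffices to treat $b$-faces. If the claim fails, then every edge of $\beta$ is a whole limb. Orient these edges away from $c$.

An even number of the arrows of $\beta$ reverse orientation, and each such arrow is paired. Two of them would give four loops of weight $x>\frac14$, so there are none. Thus the traces that leave the $b$-points towards $c$ form one orbit, and those that leave away from $c$ form the other. Each orbit has one trace from each prong of $U$.

Let the $j$-th $b$-point be at distance $D_j$ from $c$ and $u_j$ from the leaf of its edge. Its outward trace $w$ reaches the leaf at time $u_j$. It then runs straight back to $c$, arriving at time $2u_j+D_j\le R(w)$. Since $w(\lambda^pu_j)=g^p(w(u_j))$ is also a leaf, we have $\lambda^pu_j\ge2u_j+D_j$. Therefore
$$D_j\le(1-2x)(2u_j+D_j)\le(1-2x)R(w).$$
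Summing gives $\sum D_j\le(1-2x)L$, where $L$ is the length of $U$.

Lemma 5, applied to the inward traces with $X=\{c\}$ and $k\le q$, gives $\sum D_j\ge yL$. So $2x+y\le1$, which contradicts $xy>\frac18$. This proves Step 1.

By duality we may now assume $p\le q$. By Step 1, $\gamma$ consists of internal edges, so $p\le q\le r$. By Lemma 7, the edges of $\beta$ are all internal or all leaf edges. We exclude both possibilities.

**Step 2: the edges of $\beta$ are not all internal.**

Suppose they are. Since $xy<\frac14<z$, we have $p+q>r$, so $\beta$ and $\gamma$ share an edge. They are different cycles and their steps have multiplicity one. So from some common edge $e$, the cycle $\gamma$ goes to an edge $e'$ and $\beta$ goes to an edge $e''\ne e'$.

The path $g(e)$ starts along the trunk $e'$ and never crosses it again. Hence $e''$ lies in the limb of $e'$. Each cycle meets this limb only once, so $e'\notin\beta$ and $e''\notin\gamma$.

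We find a third loop at $e$. If the $\zeta$-cycle through $e$ is neither $\beta$ nor $\gamma$, take it. If it is $\gamma$, insert into $\beta$ the $\zeta$-cycle through $e''$, which avoids $e$ and has length at most $r-q$. If it is $\beta$, insert into $\gamma$ the $\zeta$-cycle through $e'$, which avoids $e$ and has length at most $r-p$.

In each case the three loops have total length at most $2q+r\le\frac32(q+r)$. By the AM–GM inequality, their total weight is at least $3\sqrt{yz}>3/\sqrt8>1$. This contradicts (2).

**Step 3: the edges of $\beta$ are not all leaf edges.**

Suppose they are, and let $e$ be one of them. At $e$ we have three loops: $\beta$, a twin of $\beta$, and a pole cycle. Their total weight exceeds $2x+\frac1{16}$.

By Step 1, the inner end of $e$ is a zero $v$. Following the orbit of the half-edge of $e$ at $v$ gives a closed walk $\eta$. It is a loop at $e$, because $e$ has only one half-edge at a zero. Its fixed point is $v$, so it differs from the three loops above. Its length is at most $\sum k_v\le3r$. We claim that there are further loops at $e$, beyond the first three, of total weight at least $\frac83z^3$.

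If $\eta$ meets an internal edge, insert the $\zeta$-cycle of that edge any number of times into $\eta$ or a twin of $\eta$. These loops have total weight at least $2z^3/(1-z)>\frac83z^3$.

If $\eta$ meets only leaf edges, then its length is at most $\sum(k_v-1)\le2r$, since each zero has an internal edge leading towards $c$. Its sequence of edges differs from that of $\beta$. Otherwise there would be three loops of weight $x$, whereas $x^3\ge xyz>\frac1{27}$. So $\eta$ and a twin of $\eta$ are both new, and their total weight is at least $2z^2>\frac83z^3$. This proves the claim.

Since $x^2z\ge xyz>\frac1{16}$, inequality (2) now gives
$$\frac{15}{16}>\frac1{2\sqrt z}+\frac83z^3 .$$
Split the first term on the right into six equal parts. By AM–GM, the right side is at least
$$7\left(\frac{8}{3\cdot12^6}\right)^{1/7}=\frac{7}{1119744^{1/7}}>\frac7{7.4}>\frac{15}{16}.$$
This contradiction proves the proposition. ∎

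## 5. Proof of Theorem 2

Since $xy>\frac1{16}$, we have
$$2x+2y>1. \tag{4}$$

### The tree is a star

By Proposition 8, a $\gamma$-cycle has more than $r$ edges, so it contains a leaf edge. By Lemma 7, no $c$-face contains a zero. By duality, no $b$-face does.

Suppose some face is of both kinds. Its single edge lies on a $\beta$-cycle and on a $\gamma$-cycle. These two loops preserve orientation, and each has a twin that reverses it. If the two twins coincide, then they were obtained by switching arrows at different steps, and switching both steps in the common twin gives a fourth loop. In either case there are four loops of weights $x,x,y,y$, contradicting (2) and (4).

So the $b$-faces and $c$-faces account for all $P+Q$ faces. Hence $r=0$, and $T$ is a star whose $m$ edges are partitioned by the $\beta$-cycles and $\gamma$-cycles.

### There are only two such cycles

The interval of the pole arrow $e\to e'$ takes up the fraction $t|e'|/|e|$ of $e$. The product of these fractions over all edges $e$ is $t^m$.

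Each $\beta$-cycle or $\gamma$-cycle, say of length $\ell$, leaves some edge $e$ by a paired arrow. The cycle and the corresponding twin take up the fraction $2t^\ell$ of $e$. So the pole arrow takes up at most $1-2t^\ell$ of $e$.

Suppose there were three such cycles, of lengths $\ell_1+\ell_2+\ell_3\le m$. Then AM–GM would give
$$t^m\le\prod_i(1-2t^{\ell_i})\le(1-2t^{m/3})^3,$$
that is, $\lambda^m\ge27$. So there is one cycle $\beta$ and one cycle $\gamma$. Thus $P=p$, $Q=q$ and $m=p+q$.

### Detours

Each path $g(e)$, read from $c$, is a sequence of excursions to a leaf and back, followed by one final passage to a leaf. For $e\in\beta$, call an excursion of $g(e)$ a *detour* if it is completed before the passage used by $\beta$.

There is a detour into an edge of $\gamma$. Otherwise, the map sending $e$ to the first edge of $g(e)$ would preserve the set of edges of $\beta$, and so would have a periodic edge there. A power of $f$ would then map the vertical side of the corresponding face into itself. Since $f$ contracts $\sigma$ to $c$, this $b$-face would also be a $c$-face, which we have excluded.

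### The inequality

The horizontal rays from $c$ are dense, so there is an arrow $B\to A$ with $B\in\gamma$ and $A\in\beta$. Let $\mu$ be the multiplicity of this step. Let $N$ be the total number of arrows from edges of $\beta$ to edges of $\gamma$.

The detour just found contributes $2$ to $N$. If some pole arrow goes from $\gamma$ to $\beta$, then another goes from $\beta$ to $\gamma$, and $N\ge3$. If none does, then $\mu\ge2$. In both cases $\mu N\ge3$.

For $E,E'\in\{A,B\}$, let $W_{EE'}$ be the total weight of the nonempty walks from $E$ to $E'$ with no intermediate visit to $A$ or $B$. As in (2),
$$|A|\ge W_{AA}|A|+W_{AB}|B|,\qquad |B|\ge W_{BB}|B|+W_{BA}|A| .$$

The cycles $\beta,\gamma$ and their twins give $W_{AA}\ge2x$ and $W_{BB}\ge2y$. Clearly $W_{BA}\ge\mu t$. Following $\beta$, then one of the $N$ arrows, then $\gamma$, gives $W_{AB}\ge Nt^{m-1}$. Hence $W_{AA}<1$, and
$$(1-2x)(1-2y)\ \ge\ (1-W_{AA})(1-2y)\ \ge\ \mu N\,xy\ \ge\ 3xy. \tag{5}$$
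So $1-2x-2y+xy\ge0$. Multiplying by $\lambda^m$ gives the inequality of Theorem 2.

### Coprimality

We first show that there is only one detour. A second detour into $\gamma$ gives $N\ge4$. Then (5) gives $2x+2y\le1$, contradicting (4).

Suppose there is a detour into an edge of $\beta$. Its two arrows, closed up along $\beta$, give two further cycles of length at most $p$ through the same edges. If they pass through $A$, then $W_{AA}\ge4x$. If not, inserting arbitrary words in these two cycles into $\beta$ and its twin gives $W_{AA}\ge 2x/(1-2x)$. In both cases $x<\frac14$ and $1-W_{AA}\le2(1-4x)$. Then (5) gives
$$\tfrac32xy\le(1-4x)(1-2y)\le\bigl(1-\sqrt{8xy}\bigr)^2 .$$
So $\sqrt{xy}\le1/(\sqrt8+\sqrt{3/2})<\frac14$, contradicting (3). Thus there is exactly one detour.

Number the sectors between consecutive prongs of $\sigma$ cyclically by $\mathbb Z/q$. Then $f$ acts on the sectors by adding a constant $k$. The vertical side of each face borders one sector, and we label the corresponding edge of $T$ with its number.

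If $e$ has label $i$, then $g(e)$ starts with an edge labelled $i+k$. Each later passage through the root changes the label by $\pm1$, because it corresponds to crossing one prong of $\sigma$. Going once around $\beta$, with its single detour, we obtain
$$pk\pm1\equiv0\pmod q .$$
Hence $\gcd(p,q)=1$. This proves Theorem 2. ∎

## 6. Proofs of Theorem 1 and the Corollary

Fill in the punctures. The Lefschetz number of $f$ on $S^2$ is $2$. A $k$-pronged fixed point has index $1$ or $1-k$, so there are at least two fixed points. Choose two of them, $b$ and $c$, taking $b$ to be the distinguished puncture in the case of a braid. One-pronged points are punctures, so $m\le n$.

Suppose $\lambda^n<16$, and put $h=\log\lambda$. Theorem 2 gives coprime $p,q$ with $p+q=m$ and
$$\cosh\frac{mh}2\ge2\cosh\frac{(p-q)h}2 . \tag{6}$$
The ratio $\cosh(nh/2)/\cosh(d_nh/2)$ is strictly increasing in $h>0$, and equals $2$ at $h=\log\delta_n$. So we must show that it is at least $2$.

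If $m=n$, then coprimality and $n\ge3$ force $|p-q|\ge d_n$, and (6) finishes the proof.

If $m<n$, then (6) gives $\cosh(mh/2)\ge2$, so $\lambda^m\ge(2+\sqrt3)^2>13.9$. Hence $h<\log(16/13.9)<\frac17$, and
$$\cosh\frac{nh}2\ \ge\ \cosh\frac{mh}2+\frac h2\sinh\frac{mh}2\ \ge\ 2+\frac{\sqrt3}2h\ >\ 2+5h^2\ >\ 2\cosh2h .$$
Since $d_n\le4$, this proves Theorem 1. ∎

For the values of $n$ in the Corollary we have $n\ge4d_n$. At $h=(\log16)/n$ this gives
$$\cosh\frac{nh}2=\frac{17}8>\frac3{\sqrt2}\ge2\cosh\frac{d_nh}2 .$$
So $\delta_n<16^{1/n}$, and the lower bound in Theorem 1 is $\delta_n$. The braids of [HK] and [V] attain it. ∎
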